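\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,scale={.75,.75}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\Fil}{\widehat{\mathscr{F}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\I}{I}

\title[The time change equation of the sticky L\'evy process]
{An elementary solution of the Time Change Equation for the Sticky L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60G17, 34F05}

\begin{document}

\begin{abstract}
Ram\'irez and Uribe Bravo showed that a certain Time Change Equation (TCE),
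driven by a L\'evy process of unbounded variation with no negative jumps,
has a unique solution, and that this solution is a sticky L\'evy process.
Their proof rests on a comparison principle for TCEs, on time reversal,
and on Rogozin's theorem about the regularity of half-lines.

We give a short proof that needs none of these.
Two inequalities, read directly from the equation, force an explicit formula for any solution.
A third, between the increments of the driving process and those of its running infimum,
shows that the formula does solve the equation.
The only result on L\'evy processes that we import is their strong Markov property.
The first two inequalities also give the convergence of the Euler scheme,
with an error bound for the time change.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Among the boundary conditions found by Feller \cite{Feller} for diffusions on a half-line
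is one under which the process accumulates positive time at the boundary
without ever resting there for a whole interval.
It\^o and McKean \cite{IM} realized this \emph{sticky} behavior
by slowing down reflected Brownian motion with its local time; the history is told in \cite{EP}.
This note concerns the analogous behavior for a spectrally positive L\'evy process (SPLP),
that is, a L\'evy process with no negative jumps.
We use the terminology of Ram\'irez and Uribe Bravo \cite{RU}
and write $\I$ for the indicator function.

\begin{definition}\label{D:sticky}
Given a SPLP $X$, a \emph{sticky L\'evy process based on $X$}
is a \cadlag\ strong Markov process $Z$ on $[0,\infty)$ with two properties.
First, $Z$ and $X$, started at the same point and killed on hitting $0$, are equal in law.
Second, when $Z_0=0$, almost surely
\[
\inf\{t>0:Z_t=0\}=\inf\{t>0:Z_t\neq0\}=0
\qquad\text{and}\qquad
\int_0^\infty\I(Z_s=0)\,ds>0.
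\]
\end{definition}

The stochastic differential equation of sticky Brownian motion has no strong solution
\cite{Chitashvili,Warren,EP}.
The main theorem of \cite{RU} says that this defect disappears
when the stochastic integral is replaced by a time change.
Throughout, \emph{unbounded variation} means that almost every path
has infinite variation on every non-degenerate interval,
and uniqueness is meant up to indistinguishability.

\begin{theorem}[{\cite[Theorem 1]{RU}}]\label{T:main}
Fix $\gamma>0$ and $z\geq0$. Let $X$ be a SPLP of unbounded variation,
adapted to a right-continuous and complete filtration $(\fil_t)$.
Then exactly one pair of processes $(Z,C)$ satisfies
\begin{equation}\label{E:tce}
Z_t=z+X_{C_t}+\gamma\int_0^t\I(Z_s=0)\,ds,
\qquad C_t=\int_0^t\I(Z_s>0)\,ds,\qquad t\geq0.
\end{equation}
The process $C$ is an $(\fil_t)$-time change,
$Z$ is adapted to the filtration $\Fil_t=\fil_{C_t}$,
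and $Z$ is a sticky L\'evy process based on $X$.
\end{theorem}

Our purpose is to simplify the proof in \cite{RU}, the only earlier one that we know.
We keep from it the formula for the solution, which is the It\^o--McKean time change,
and the deduction of adaptedness and of the Markov property from that formula and from uniqueness.
We replace the two steps that carry the difficulty.

The first is uniqueness.
In \cite{RU}, solutions are first shown to be non-negative,
and then one solution is compared with a time shift of another.
We instead compute an arbitrary solution, and non-negativity comes out of the computation.
The underlying idea, to undo the time change,
is the one behind uniqueness in law for sticky Brownian motion in \cite{EP}.
Here it takes the form of a variant of the uniqueness part of Skorohod's reflection lemma
\cite[Ch.~VI, Lemma 2.1]{RY}, which we prove directly.

The second is the fact on which existence depends:
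the time that $X$ spends at its running infimum has Lebesgue measure zero.
In \cite{RU} this is reduced, by time reversal, to Rogozin's theorem \cite{Rogozin}.
That theorem is usually derived from fluctuation theory (see \cite[\S47]{Sato} and \cite{GM});
a proof through the Esscher transform is in \cite{AU}.
For a SPLP one can also go through the growth of the Laplace exponent,
using either first passage theory \cite[Ch.~VII]{Bertoin} or the Kella--Whitt martingale \cite{KW}.
Like this last route, our Lemma \ref{L:null} weighs the time spent at the infimum
against the decrease of the infimum.
But it does so by one pathwise inequality,
with no stochastic calculus and no L\'evy--Khintchine formula,
and it uses unbounded variation only through its definition.
We are not aware of an earlier appearance of this argument.

The second result of \cite{RU} is the convergence of an Euler scheme for \eqref{E:tce}.
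It follows from a discrete copy of our uniqueness proof.

\begin{theorem}[{\cite[Theorem 2]{RU}}]\label{T:Euler}
In the setting of Theorem \ref{T:main}, let $0\leq z_n\to z$.
Let $X^n$ be processes that start at $0$, are constant on each interval $[j/n,(j+1)/n)$,
and converge to $X$ in the Skorohod topology almost surely (respectively, weakly).
Writing $t_n=\floor{nt}/n$, define recursively
\[
Z^n_t=z_n+X^n(C^n_{t_n})+\gamma(t_n-C^n_{t_n}),
\qquad C^n_t=\int_0^t\I(Z^n_s>0)\,ds.
\]
Then $C^n\to C$ locally uniformly and $Z^n\to Z$ in the Skorohod topology,
almost surely (respectively, weakly).
\end{theorem}

The compactness argument of \cite{RU} is replaced by the explicit bound \eqref{E:rate} below.
Approximating sticky processes by way of reflection is not a new principle:
see Harrison and Lemoine \cite{HL} and,
for a general deterministic theory of schemes that switch regime at the boundary,
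Pilipenko and Sarantsev \cite{PS}.

Section \ref{S:det} treats the equation path by path,
and Section \ref{S:levy} applies the outcome to L\'evy processes.
Subsection \ref{S:approx} serves only Theorem \ref{T:Euler}.

\section{Deterministic analysis}\label{S:det}

Let $D$ be the set of \cadlag\ functions $f:[0,\infty)\to\R$
with $f(0)\geq0$ and no negative jumps.
For $f\in D$, the pathwise form of \eqref{E:tce} is
\begin{equation}\label{E:det}
h=f\circ c+k,\qquad
c(t)=\int_0^t\I(h(s)>0)\,ds,\qquad
k(t)=\gamma\int_0^t\I(h(s)=0)\,ds.
\end{equation}
The unknown $h$ is a measurable real function, with no restriction on its sign.
With $x^-=\max(-x,0)$, put
\[
l(u)=\sup_{v\leq u}f(v)^-,\qquad r=f+l,\qquad a(u)=u+l(u)/\gamma.
\]
Then $r\geq0$, and $l$ is non-decreasing with $l(0)=0$.
Moreover, $l$ is continuous because $f^-$ has no upward jumps.
Hence $a$ is an increasing homeomorphism of $[0,\infty)$ with a $1$-Lipschitz inverse.

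\subsection{Uniqueness}

\begin{proposition}\label{P:unique}
Every solution of \eqref{E:det} satisfies $c=a^{-1}$ and $h=r\circ a^{-1}$.
\end{proposition}

\begin{proof}
Fix $t$, and let $N=\{s\leq t:h(s)=0\}$ and $P=\{s\leq t:h(s)>0\}$.
The equation gives
\begin{align}
k(s)=-f(c(s))&\leq l(c(t)) &&\text{for } s\in N,\label{E:N}\\
-f(c(s))<k(s)&\leq k(t) &&\text{for } s\in P.\label{E:P}
\end{align}
If $0<x<y<c(t)$, then $c$ grows on the interval $\{s:x<c(s)<y\}$, which must therefore meet $P$.
So $c(P)$ is dense in $(0,c(t))$, and in the same way $k(N)$ is dense in $(0,k(t))$.
Thus \eqref{E:N} yields $k(t)\leq l(c(t))$.
By right-continuity, \eqref{E:P} yields $f^-\leq k(t)$ on $[0,c(t))$,
whence $l(c(t))\leq k(t)$ since $l$ is continuous and $l(0)=0$.

We have shown that $k=l\circ c$, so $h=r\circ c\geq0$.
The two indicators in \eqref{E:det} then add up to $1$,
and $t=c(t)+k(t)/\gamma=a(c(t))$.
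\end{proof}

\subsection{Existence}

It remains to test the only candidate.
The ``if'' part of the next statement is \cite[Proposition 3]{RU}.

\begin{proposition}\label{P:exist}
Equation \eqref{E:det} has a solution if and only if $\{u:r(u)=0\}$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
Let $c=a^{-1}$ and $h=r\circ c$.
If $h(s)>0$, then $-f<l(c(s))$ on a right neighborhood of $c(s)$, so $l$ is constant there
and $c$ has right derivative $1$ at $s$.
As $c$ is absolutely continuous, $\I(h(s)>0)\,dc(s)=\I(h(s)>0)\,ds$.
Splitting $dc$ according to whether $h>0$ or $h=0$,
and substituting $u=c(s)$ in the second part, we get
\[
c(t)=\int_0^t\I(h(s)>0)\,ds+\int_0^{c(t)}\I(r(u)=0)\,du.
\]
So $c$ satisfies the middle identity of \eqref{E:det} for all $t$
exactly when $\{r=0\}$ is a null set.
In that case, $a(c(t))=t$ gives
\[
h(t)-f(c(t))=l(c(t))=\gamma(t-c(t))=\gamma\int_0^t\I(h(s)=0)\,ds,
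\]
and $h$ is a solution.
Otherwise there is none, by Proposition \ref{P:unique}.
\end{proof}

\subsection{Approximation}\label{S:approx}

Let $f^n$ be constant on each interval $[j/n,(j+1)/n)$, and let $l^n(u)=\sup_{v\leq u}f^n(v)^-$.
With $t_n=\floor{nt}/n$, the Euler scheme driven by $f^n$ is
\[
h^n(t)=f^n(c^n(t_n))+\gamma(t_n-c^n(t_n)),\qquad c^n(t)=\int_0^t\I(h^n(s)>0)\,ds.
\]
We write $\|\cdot\|_t$ for the supremum norm on $[0,t]$.

\begin{proposition}\label{P:Euler}
For $f\in D$ and $t\geq0$,
\begin{equation}\label{E:rate}
\|c^n-a^{-1}\|_t\leq\frac{\|l^n-l\|_t}{\gamma}+\frac2n.
\end{equation}
If $f^n\to f$ in the Skorohod topology, then $c^n\to a^{-1}$ locally uniformly
and $h^n\to r\circ a^{-1}$ in the Skorohod topology.
\end{proposition}

\begin{proof}
Put $c_j=c^n(j/n)\in\N/n$ and $k_j=\gamma(j/n-c_j)$.
At step $i$, the first sequence rises by $1/n$ if $f^n(c_i)+k_i>0$;
otherwise the second rises by $\gamma/n$.
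If $k_j>0$ and $i<j$ is the last step of the second kind,
then $k_j-\gamma/n=k_i\leq-f^n(c_i)\leq l^n(c_j)$.
Each grid point $u<c_j$ equals $c_i$ for some step $i<j$ of the first kind,
so $-f^n(u)<k_i\leq k_j$.
With the convention $l^n(0-)=0$, we obtain
\[
l^n(c_j-)\leq k_j\leq l^n(c_j)+\gamma/n.
\]
Since $l$ is continuous and $c_j\leq j/n$, it follows that for $j/n\leq t$
\[
|j/n-a(c_j)|=|k_j-l(c_j)|/\gamma\leq\|l^n-l\|_t/\gamma+1/n.
\]
The same bound holds for $|a^{-1}(j/n)-c_j|$ because $a^{-1}$ is $1$-Lipschitz.
Between consecutive grid points, the increments of $c^n$ and of $a^{-1}$ lie in $[0,1/n]$.
This proves \eqref{E:rate}.

If $f^n\to f$, there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$
such that $\lambda_n\to\Id$ and $f^n-f\circ\lambda_n\to0$ locally uniformly.
In the same sense $l^n-l\circ\lambda_n\to0$, so $l^n\to l$ by continuity of $l$,
and $c^n\to a^{-1}$ by \eqref{E:rate}.
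Finally, as $f^n$ is constant between grid points,
\[
h^n(t)=f^n(c^n(t))+\gamma(t_n-c^n(t_n)).
\]
Composition with non-decreasing functions is continuous for the Skorohod topology
at every pair whose inner function is continuous and strictly increasing
\cite[Theorem 3.1]{Whitt}, so $f^n\circ c^n\to f\circ a^{-1}$.
The second summand converges locally uniformly
to the continuous function $\gamma(\Id-a^{-1})=l\circ a^{-1}$.
Hence $h^n\to r\circ a^{-1}$.
\end{proof}

Solvability of \eqref{E:det} was not assumed in Proposition \ref{P:Euler}.
This accounts for an example in \cite{RU}:
for $f=-\Id$ and $\gamma=1$ we have $r=0$ and $a^{-1}=\Id/2$,
so the scheme converges although the equation has no solution.

\section{Application to sticky L\'evy processes}\label{S:levy}

From now on $f=z+X$, and we write
\[
L_t=\sup_{s\leq t}(z+X_s)^-\qquad\text{and}\qquad R_t=z+X_t+L_t
\]
for the corresponding $l$ and $r$.

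\subsection{Existence, Uniqueness and Approximation}

When $R$ is at zero, any fall of $X$ has to be matched by a rise of $L$.
But $L$ has finite variation and $X$ does not, so $R$ can seldom be at zero.
The following lemma makes this precise.

\begin{lemma}\label{L:null}
If $X$ is a L\'evy process of unbounded variation,
then $\{t:R_t=0\}$ almost surely has Lebesgue measure zero.
\end{lemma}

\begin{proof}
If $R_t=0$, then $z+X_t=-L_t$, and so $L_{t+1/n}\geq L_t+(X_{t+1/n}-X_t)^-$.
With $\varphi(x)=1-e^{-x^-}$, we therefore have, for all $t$,
\[
e^{-L_t}\,\I(R_t=0)\,\varphi(X_{t+1/n}-X_t)\leq e^{-L_t}-e^{-L_{t+1/n}}.
\]
The integral of the right-hand side over $t\geq0$ telescopes
and is at most $\int_0^{1/n}e^{-L_t}\,dt\leq1/n$.
Since $X_{t+1/n}-X_t$ is independent of $(L_t,R_t)$ and distributed as $X_{1/n}$,
taking expectations gives
\begin{equation}\label{E:key}
n\,\EE[\varphi(X_{1/n})]\cdot\EE\Big[\int_0^\infty e^{-L_t}\,\I(R_t=0)\,dt\Big]\leq1.
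\end{equation}
It now suffices to show that the first factor tends to infinity.

Let $\xi_j=X_{j/n}-X_{(j-1)/n}$ for $1\leq j\leq n$.
Round the points of any fixed partition of $[0,1]$ up to multiples of $1/n$.
By right-continuity, $\liminf_n\sum_j|\xi_j|$ is at least the variation of $X$ along that partition.
Hence, almost surely, $\sum_j|\xi_j|\to\infty$,
and so $\sum_j\xi_j^-=\frac12(\sum_j|\xi_j|-X_1)\to\infty$.
Also, $\varphi(\xi_j)\geq e^{-M}\xi_j^-$, where $M=2\sup_{s\leq1}|X_s|<\infty$.
By Fatou's lemma,
\begin{equation}\label{E:diverge}
n\,\EE[\varphi(X_{1/n})]=\EE\Big[\sum_{j=1}^n\varphi(\xi_j)\Big]\longrightarrow\infty.
\end{equation}
So the second factor in \eqref{E:key} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, existence and uniqueness]
By Lemma \ref{L:null} and Propositions \ref{P:unique} and \ref{P:exist},
for almost every path of $X$ equation \eqref{E:tce} has exactly one solution, namely
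\begin{equation}\label{E:formula}
C=(\Id+L/\gamma)^{-1},\qquad Z=R\circ C.
\end{equation}
Its measurability is checked in Subsection \ref{S:markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Euler}]
In the almost sure case, apply Proposition \ref{P:Euler} to $f^n=z_n+X^n$
and use \eqref{E:formula}.
Skorohod's representation theorem reduces the weak case to this one.
\end{proof}

Although we shall not need it, Rogozin's theorem is itself a consequence of Lemma \ref{L:null},
whose proof allows jumps of both signs.
For $z=0$, time reversal shows that $R_t$ has the law of $\sup_{s\leq t}X_s$.
This supremum is thus almost surely positive for almost every $t>0$,
and by monotonicity for every $t>0$.
Applying this to $\pm X-b\Id$ for all $b\in\N$
gives $\limsup_{t\downarrow0}(\pm X_t/t)=\infty$ almost surely.

\subsection{Measurability and the strong Markov property}\label{S:markov}

By \eqref{E:formula}, $\{C_t\leq u\}=\{u+L_u/\gamma\geq t\}\in\fil_u$.
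So the continuous increasing process $C$ is an $(\fil_t)$-time change.
Since $R$ is \cadlag, non-negative and adapted,
$Z$ is \cadlag\ and non-negative, and $Z_t=R_{C_t}$ is $\fil_{C_t}$-measurable.
The same reasoning, applied to the coordinate process on $D$,
shows that the map $\Gamma:f\mapsto r\circ a^{-1}$ is measurable.
Let $Q_y$ be the law of $\Gamma(y+X)$, for $y\geq0$.

The process $Z$ does not depend on the filtration.
To prove its strong Markov property we may therefore suppose
that $X$ is a L\'evy process relative to $(\fil_t)$,
passing if necessary to the usual augmentation of its natural filtration.
We use the strong Markov property of $X$ (see \cite[Ch.~I]{Bertoin}):
if $S$ is a stopping time then, conditionally on $S<\infty$,
the process $X_{S+\cdot}-X_S$ is independent of $\fil_S$ and has the law of $X$.

Let $T$ be an $(\Fil_t)$-stopping time, and set $C_\infty=\infty$.
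For $B\in\Fil_T$ we have $B\cap\{T<q\}\in\fil_{C_q}$, so that
\[
B\cap\{C_T<u\}=\bigcup_{q\in\mathbb{Q}_+}B\cap\{T<q\}\cap\{C_q<u\}\in\fil_u.
\]
As $(\fil_t)$ is right-continuous,
$C_T$ is an $(\fil_t)$-stopping time and $\Fil_T\subset\fil_{C_T}$.
Given $T<\infty$, the process $\tilde X=X_{C_T+\cdot}-X_{C_T}$
is thus a copy of $X$ independent of $\Fil_T$.
Subtracting \eqref{E:tce} at time $T$ from \eqref{E:tce} at time $T+t$
shows that $Z_{T+\cdot}$ solves \eqref{E:det} with $f=Z_T+\tilde X\in D$.
By Proposition \ref{P:unique}, $Z_{T+\cdot}=\Gamma(Z_T+\tilde X)$.
On $\{T<\infty\}$, its conditional law given $\Fil_T$ is therefore $Q_{Z_T}$,
which is the strong Markov property.

\subsection{Stickiness}

We finish by checking the two properties in Definition \ref{D:sticky}.
Having no negative jumps, $z+X$ stays non-negative up to its first zero.
Until then $L=0$, $C=\Id$ and $Z=z+X$, which gives the first property.

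For the second, let $z=0$ and $S=\inf\{t\geq0:X_t<0\}$.
It is classical that $S=0$ (cf.\ \cite[Ch.~VII]{Bertoin}), and the argument is short.
By \eqref{E:diverge}, $\PP(X_{1/n}<0)>0$ for some $n$, so $\PP(S<\infty)>0$.
On $\{S<\infty\}$ we have $X_S=0$, as there are no negative jumps,
and so $X_{S+\cdot}-X_S$ takes negative values at arbitrarily small times.
Given $S<\infty$, this process has the law of $X$.
Hence $S=0$ almost surely; that is, $L_u>0$ for all $u>0$.
Now \eqref{E:tce} and \eqref{E:formula} give, almost surely for every $t>0$,
\[
\int_0^t\I(Z_s>0)\,ds=C_t>0
\qquad\text{and}\qquad
\int_0^t\I(Z_s=0)\,ds=\frac{L_{C_t}}{\gamma}>0.
\]
So $Z$ spends positive time both at $0$ and away from $0$ in every interval $(0,t)$.
This gives the second property and completes the proof of Theorem \ref{T:main}. \qed

\end{document}
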